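\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[A fractional Borg--Levinson theorem]{A Borg--Levinson Theorem for the Fractional Laplacian by Means of the Caffarelli--Silvestre Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Dirichlet eigenvalues of $(-\Delta)^s+q$ on a bounded $C^{1,1}$ domain in $\R^n$, $n\geq2$, together with the weighted boundary traces of the eigenfunctions, determine $q$. This holds for every $s\in(0,1)$, without smallness or sign conditions, and finitely many eigenpairs may be missing. The potential is bounded if $s\geq\frac12$ and of class $C^\beta$, $\beta>2-4s$, if $s<\frac12$. The proof uses a vertical average of the Caffarelli--Silvestre extension which turns the fractional Helmholtz equation into the classical one. Inverting this average on the domain is a balayage problem of the dual order $1-s$. It yields high frequency solutions which are controlled from the boundary.
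\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article proves a Borg--Levinson theorem for the fractional Laplacian. The question was taken up by Das and Ghosh \cite{DG25}, who obtained uniqueness for orders $s>\frac12$ under smallness, sign and growth conditions on one of the potentials. We remove these conditions and treat all orders $s\in(0,1)$. Our starting point is the observation of Covi, Ghosh, R\"uland and Uhlmann \cite{CGRU23} that a vertical average of the Caffarelli--Silvestre extension solves a local equation.

We begin by placing the classical and the fractional problem side by side.

In the classical problem one is given the Dirichlet eigenvalues of $-\Delta+q$ on a bounded domain $\Omega\subset\R^n$ and the normal derivatives of the normalized eigenfunctions. These data determine $q$. This goes back to \cite{Bor46,Lev49} in one dimension and to \cite{NSU88,Nov88} in higher dimensions. Isozaki \cite{Iso91} showed that for $n\geq2$ finitely many eigenpairs can be omitted.

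In the fractional problem one fixes $s\in(0,1)$ and replaces $-\Delta$ by $A:=(-\Delta)^s$. For real $q\in L^\infty(\Omega)$ there is an orthonormal basis of $L^2(\Omega)$ consisting of real solutions $\phi_k\in\tilde H^s(\Omega)$ of
\begin{equation}\label{eq:eig}
\begin{split}
(A+q)\phi_k&=\lambda_k\phi_k\quad\mbox{in }\Omega,\\
\phi_k&=0\quad\mbox{in }\Omega_e:=\R^n\setminus\overline\Omega,
\end{split}
\end{equation}
with $\lambda_1\leq\lambda_2\leq\dots\to\infty$. With $d(x):=\operatorname{dist}(x,\p\Omega)$, the role of the normal derivative is played by
\[
\gamma\phi_k:=(\phi_k/d^s)|_{\p\Omega}\in C(\p\Omega).
\]
One asks whether the \emph{boundary spectral data} $(\lambda_k,\gamma\phi_k)_k$ determine $q$.

Recall from \cite{CS07} that the extension $\tilde u(x,y)$ of a function $u$ on $\R^n$ satisfies
\[
\nabla\cdot y^{1-2s}\nabla\tilde u=0\mbox{ in }\R^{n+1}_+,\qquad \tilde u(\cdot,0)=u,\qquad -\lim_{y\to0}y^{1-2s}\p_y\tilde u=d_sAu,
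\]
with a constant $d_s>0$. The average $\int_0^\infty y^{1-2s}\tilde u\,dy$ used in \cite{CGRU23} is harmonic wherever $Au=0$. We need a version at positive energy. Let $\varphi>0$ be the exponentially decaying solution of $(y^{1-2s}\varphi')'=y^{1-2s}\varphi$ with $\varphi(0)=1$. For $\mu>0$ we call
\begin{equation}\label{eq:average}
v(x):=\frac{\mu^{2-2s}}{d_s}\int_0^\infty y^{1-2s}\varphi(\mu y)\,\tilde u(x,y)\,dy
\end{equation}
the \emph{vertical average of $u$ at frequency $\mu$}.

\subsection{Main results}
Throughout, $n\geq2$ and $\Omega\subset\R^n$ is a bounded domain with $C^{1,1}$ boundary. Given real potentials $q_1,q_2$, we write $(\lambda_{j,k},\phi_{j,k})_k$ for eigenpairs as in \eqref{eq:eig} with $q=q_j$. Our hypothesis is that, for some $N\geq0$ and some choice of the orthonormal bases,
\begin{equation}\label{eq:data}
\lambda_{1,k}=\lambda_{2,k}\quad\mbox{and}\quad\gamma\phi_{1,k}=\gamma\phi_{2,k}\qquad\mbox{for all }k>N.
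\end{equation}

\begin{thm}\label{thm:1}
Let $s\in[\frac12,1)$ and $q_1,q_2\in L^\infty(\Omega,\R)$. If \eqref{eq:data} holds, then $q_1=q_2$.
\end{thm}

\begin{thm}\label{thm:2}
Let $s\in(0,\frac12)$ and $q_1,q_2\in C^\beta(\overline\Omega,\R)$ with $\beta>2-4s$. If \eqref{eq:data} holds, then $q_1=q_2$.
\end{thm}

In particular, potentials in $C^2(\overline\Omega)$ are determined for every $s\in(0,1)$. No convexity or analyticity of $\p\Omega$ is assumed.

Both theorems rest on the following substitute for restricting a wave to $\Omega$. We set
\[
\cD:=\{f\in\tilde H^s(\Omega):\ (Af)|_\Omega\in L^\infty(\Omega)\}.
\]

\begin{prop}\label{prop:green}
Let $s\in(0,1)$ and let $\mu$ be sufficiently large. For $w\in C_c^\infty(\R^n)$ there is a function $\cS_\mu w\in L^1(\R^n)$, linear in $w$ and vanishing in $\Omega_e$, whose vertical average at frequency $\mu$ agrees with that of $w$ in $\Omega$. Moreover, for $f\in\cD$ the quantity
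\begin{equation}\label{eq:Lambda}
\Lambda_w(f):=\int_\Omega(\cS_\mu w)(A-\mu^{2s})f\,dx-\int_\Omega f\,(A-\mu^{2s})w\,dx
\end{equation}
depends on $f$ only through $\gamma f$.
\end{prop}

\subsection{Obstructions and the role of the order $s=\frac12$}
Two familiar tools are missing. The data are not given on an open exterior set, so the unique continuation and Runge approximation arguments of \cite{GSU20} do not apply. There is also no finite speed of propagation on which to base the boundary control method \cite{Bel87}.

We use high frequency waves instead. A wave of frequency $\kappa$ travels with speed $2s\kappa^{2s-1}$, so the potential shifts its phase by an amount of order $\kappa^{1-2s}$. For $s>\frac12$ this is a small perturbation. For $s=\frac12$ it is of order one and is seen only modulo $2\pi$. For $s<\frac12$ it is unbounded, and the bending of rays must be taken into account. This is where the H\"older regularity enters.

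We do not know whether Theorem \ref{thm:2} holds for merely bounded potentials, and we do not claim that the threshold $2-4s$ is optimal. The proofs use the whole boundary and do not cover $n=1$.

\subsection{Outline of the proof}
Formally, two integrations by parts in $y$ show that the average \eqref{eq:average} satisfies
\begin{equation}\label{eq:local}
(-\Delta-\mu^2)v=\mu^{2-2s}(A-\mu^{2s})u.
\end{equation}
The left hand side is local. Hence $(A-\mu^{2s})u$ does not change in $\Omega$ if we modify $u$ without changing $v$ in $\Omega$. We use this freedom to move the exterior part of a wave $w$ into $\Omega$.

This is possible because the map $v\mapsto u$ is an integro-differential operator of order $2(1-s)$ with a maximum principle. The result is $\cS_\mu w=1_\Omega w+\cB_\mu w$, where $\cB_\mu w$ is a boundary layer. It may blow up at $\p\Omega$, but it is small in suitable norms.

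For $s>\frac12$ we apply this to damped plane waves and recover the Fourier transform of $q_1-q_2$. For $s\leq\frac12$ we show that the unitary map $\phi_{1,k}\mapsto\phi_{2,k}$ asymptotically fixes wave packets which are about to cross $\p\Omega$. Following a packet along a chord then gives the integral of $q_1-q_2$ over that chord.

\subsection{Relation to the literature}
The fractional Calder\'on problem was introduced in \cite{GSU20}. Reductions to local problems were found in \cite{GU21} with the heat semigroup and in \cite{CGRU23} with the extension. Metrics, and more recently metrics together with potentials, are recovered in \cite{FGK25,FKU26}. All of these works use measurements on open sets.

Less is known for boundary measurements. Ghosh \cite{Gho22} recovers a potential from exterior sources and boundary responses. Gimperlein and Goffeng \cite{GG26} prove boundary determination from local boundary data for fractional powers of Schr\"odinger operators. For boundary spectral data, the closest earlier result known to us is \cite{DG25}. We are not aware of any result for large potentials or for $s\leq\frac12$.

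Several ingredients below are borrowed. The vertical average and its link with the duality $s\leftrightarrow1-s$ come from \cite{CGRU23}, the duality itself from \cite{CS07}. For $s=\frac12$, the weight in \eqref{eq:average} is the one used by John \cite{Joh50} for water waves. The Bernstein property behind Lemma \ref{lem:dual} is used by Kwa\'snicki \cite{Kwa11} for eigenfunctions on a half-line. Green's formulas for solutions which blow up at the boundary are developed in \cite{Aba15,Gru18}; we give a direct proof of the version we need. Section \ref{sec:large} follows the strategy of \cite{Iso91}. Wave packets of frozen shape are classical \cite{Hel81}, and geometrical optics was applied to fractional inverse problems with exterior data in \cite{CdHS24}.

\subsection{Notation}\label{sec:notation}
We use the following conventions and known facts.
\begin{itemize}
\item Functions on $\Omega$ are extended by zero. We write $\|\cdot\|$ for the $L^2$ norm and $\langle f,g\rangle:=\int_\Omega fg\,dx$, without complex conjugation. The space $\tilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$.
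\item We set $Q:=q_1-q_2$ and denote by $H_j$ the self-adjoint realization of $A+q_j$ in $L^2(\Omega)$ with form domain $\tilde H^s(\Omega)$.
\item By \cite{RS14}, every $f\in\cD$ lies in $C^s(\R^n)$, and $f/d^s$ extends continuously to $\overline\Omega$. The solution $\tau\in\cD$ of $A\tau=1$ in $\Omega$ satisfies $\tau\geq cd^s$ in $\Omega$.
\item By \cite[Theorem 1.1]{CKS10}, the Dirichlet heat kernel $p_0$ of $A$ in $\Omega$ satisfies, for $0<t\leq1$ and up to constants from above and below,
\begin{equation}\label{eq:CKS}
p_0(t,x,x')\approx\min\Big\{1,\frac{d(x)^s}{\sqrt t}\Big\}\min\Big\{1,\frac{d(x')^s}{\sqrt t}\Big\}\min\Big\{t^{-\frac n{2s}},\frac t{|x-x'|^{n+2s}}\Big\}.
\end{equation}
It is dominated by the kernel of $e^{-tA}$ on $\R^n$. By the Feynman--Kac formula, the heat kernel $p_j$ of $H_j$ lies between $e^{-Ct}p_0$ and $e^{Ct}p_0$. In particular, all $\phi_{j,k}$ are bounded and belong to $\cD$.
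\end{itemize}

\subsection{Organization of the article}
Section \ref{sec:duality} contains the properties of the vertical average and the proof of Proposition \ref{prop:green}. Section \ref{sec:large} proves Theorem \ref{thm:1} for $s>\frac12$. Section \ref{sec:small} treats $s=\frac12$ and proves Theorem \ref{thm:2}. The construction of the boundary layer, which depends on a barrier estimate, is carried out in Section \ref{sec:reg}.

\section{A duality principle at positive energy}\label{sec:duality}

We first justify \eqref{eq:local}. Let
\[
m(\xi):=\frac{|\xi|^{2s}-1}{|\xi|^2-1},\qquad\mbox{so that}\quad 0<m\leq1,\quad m(\xi)\approx(1+|\xi|)^{2s-2}.
\]

\begin{lem}\label{lem:average}
The vertical average of $u\in L^1(\R^n)$ at frequency $\mu$ equals $K_\mu*u$, where $K_\mu(x)=\mu^nK(\mu x)$ and
\[
0<K(x)\leq C|x|^{-n-2s},\qquad\hat K=m.
\]
In particular $\int K=1$, and \eqref{eq:local} holds in the sense of distributions.
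\end{lem}

\begin{proof}
We have $\tilde u(\cdot,y)=P_y*u$, where $P_y(x)=c\,y^{2s}(|x|^2+y^2)^{-\frac n2-s}$ and $\hat P_y(\xi)=\varphi(|\xi|y)$, see \cite{CS07}. Thus $K=d_s^{-1}\int_0^\infty y^{1-2s}\varphi(y)P_y\,dy$, which gives the pointwise bounds. The function $\varphi_r(y):=\varphi(ry)$ solves $(y^{1-2s}\varphi_r')'=r^2y^{1-2s}\varphi_r$, and $-y^{1-2s}\varphi_r'\to d_sr^{2s}$ as $y\to0$. Integrating by parts,
\[
(r^2-1)\int_0^\infty y^{1-2s}\varphi\,\varphi_r\,dy=d_s(r^{2s}-1).
\]
Hence $\hat K=m$, and \eqref{eq:local} follows by taking Fourier transforms.
\end{proof}

The inverse of the vertical average behaves like $(-\Delta)^{1-s}$ at small scales and has a kernel of one sign.

\begin{lem}[Duality]\label{lem:dual}
There is a positive radial function $J$ such that
\[
\frac1{m(\xi)}=1+\int_{\R^n}(1-\cos x\cdot\xi)J(x)\,dx.
\]
It satisfies $J(x)\leq C|x|^{-n-2(1-s)}$ for $|x|\leq1$ and $J(x)\leq C|x|^{-n-2s}$ for $|x|\geq1$. Moreover, for some $c>0$ and all $x\neq0$,
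\begin{equation}\label{eq:Jlimit}
t^{n+2(1-s)}J(tx)\to c|x|^{-n-2(1-s)}\quad\mbox{as }t\to0.
\end{equation}
\end{lem}

\begin{proof}
The function $\psi(z)=(z-1)/(z^s-1)$ is holomorphic in $\mathbb C\setminus(-\infty,0]$. The quotient $(\psi(z)-1)/z$ is $O(|z|^{s-1})$ at zero and $O(|z|^{-s})$ at infinity. Cauchy's formula along the cut therefore gives
\[
\psi(z)=1+\int_0^\infty\frac z{z+r}\frac{\varrho(r)}r\,dr,\qquad\varrho(r):=\frac{\sin\pi s}\pi\,\frac{(1+r)r^s}{|r^se^{i\pi s}-1|^2}.
\]
Let $G_r>0$ be the fundamental solution of $-\Delta+r$. Then $\frac{|\xi|^2}{|\xi|^2+r}=r\int(1-\cos x\cdot\xi)G_r\,dx$, so the representation holds with $J=\int_0^\infty G_r\varrho(r)\,dr$. By scaling,
\[
J(tx)=t^{-n}\int_0^\infty G_r(x)\varrho(r/t^2)\,dr.
\]
We have $\varrho(r)\leq Cr^s$ for $r\leq1$ and $\varrho(r)\leq Cr^{1-s}$ for $r\geq1$. Hence $t^{2-2s}\varrho(r/t^2)\leq C(1+r)$ for $t\leq1$ and $t^{2s}\varrho(r/t^2)\leq C(1+r)$ for $t\geq1$. This gives both bounds. Since $r^{s-1}\varrho(r)$ has a positive limit at infinity, \eqref{eq:Jlimit} follows by dominated convergence.
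\end{proof}

As our boundary layers need not be square integrable, we measure them by
\[
N_\mu(F)^2:=\iint K_\mu(x-x')|F(x)||F(x')|\,dx\,dx'=(2\pi)^{-n}\int m(\xi/\mu)\big|\widehat{|F|}(\xi)\big|^2d\xi,\qquad F\in L^1(\R^n).
\]
The functional $N_\mu$ is monotone in $|F|$ and obeys the triangle inequality, and $N_\mu(F)\leq\|F\|$. Since $|e^{-tH_j}F|\leq e^{Ct}e^{-tA}|F|$ and $e^{-2|\xi|^{2s}}\leq Cm(\xi)$, we have for $\mu\geq1$ and $F\in L^1(\Omega)$
\begin{equation}\label{eq:smoothing}
\sum_ke^{-2\lambda_{j,k}/\mu^{2s}}|\langle F,\phi_{j,k}\rangle|^2=\|e^{-H_j/\mu^{2s}}F\|^2\leq CN_\mu(F)^2.
\end{equation}

From now on we fix $\alpha$ with $1-s<\alpha<\min\{1,2-2s\}$, and we choose $\alpha<\frac12$ if $s>\frac12$. The next result is proved in Section \ref{sec:reg}.

\begin{prop}[Balayage]\label{prop:bal}
For all large $\mu$ there is a linear, positivity preserving map $\cB_\mu$ from bounded, compactly supported functions on $\R^n$ to $L^1(\Omega)$ with the following properties. Here $w_e:=1_{\Omega_e}w$, and $C$ is independent of $\mu$.
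\begin{itemize}
\item[(a)] $\cB_\mu w=\cB_\mu w_e$, and $K_\mu*\cB_\mu w=K_\mu*w_e$ almost everywhere in $\Omega$.
\item[(b)] $\|\cB_\mu w\|_{L^1}\leq\|w_e\|_{L^1}$. Further, $|\cB_\mu w|\leq C\|w\|_{L^\infty}(\mu d)^{-\alpha}$ where $\mu d\leq1$, and $|\cB_\mu w|\leq C\|w\|_{L^\infty}(\mu d)^{-2s}$ where $\mu d\geq1$.
\item[(c)] If $w\geq0$ and $0\leq\rho\in L^\infty(\Omega)$, then
\[
N_\mu(\cB_\mu w)\leq\|w_e\|,\qquad N_\mu(\rho\,\cB_\mu w)^2\leq\|w_e\|_{L^1}\sup_\Omega\big(\rho^2\,K_\mu*w_e\big).
\]
\end{itemize}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:green}]
We define $\cS_\mu w:=1_\Omega w+\cB_\mu w$. By Proposition \ref{prop:bal}(a), its vertical average agrees with that of $w$ in $\Omega$. Every test function is a linear combination of nonnegative ones, so we may assume $w\geq0$. Then $u:=\cS_\mu w\geq0$, and \eqref{eq:local} shows that
\[
Au=F:=Aw+\mu^{2s}\cB_\mu w\in L^1(\Omega)
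\]
in the sense of distributions in $\Omega$. With this notation, $\Lambda_w(f)=\int_\Omega(uAf-fF)\,dx$. In particular, $\Lambda_w$ vanishes on $C_c^\infty(\Omega)$.

\emph{Step 1: Positivity.} Let $f\in\cD$ be positive in $\Omega$. Choose a smooth convex function $\Phi$ with $\Phi=0$ on $(-\infty,\eps]$ and $\Phi'=1$ on $[2\eps,\infty)$, and let $f_\delta$ be a mollification of $f$. For small $\delta$, the functions $\Phi(f_\delta)$ and $\Phi'(f_\delta)$ are supported in a fixed compact subset of $\Omega$. Convexity gives the pointwise inequality $A\Phi(f_\delta)\leq\Phi'(f_\delta)Af_\delta$, as in \cite{CC04}. Since $u\geq0$,
\[
\int_\Omega F\,\Phi(f_\delta)\,dx=\int_\Omega u\,A\Phi(f_\delta)\,dx\leq\int_\Omega u\,\Phi'(f_\delta)Af_\delta\,dx.
\]
On that compact set, $Af_\delta\to Af$ boundedly and almost everywhere. Letting $\delta\to0$ and then $\eps\to0$, we obtain $\Lambda_w(f)\geq0$.

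\emph{Step 2: Dependence on the trace.} Let $f\in\cD$ be real and let $c>\max_{\p\Omega}|\gamma f|/\gamma\tau$. Then $c\tau\pm f>0$ in $\Omega$ near $\p\Omega$. After adding a function in $C_c^\infty(\Omega)$, both are positive in all of $\Omega$. By Step 1, $|\Lambda_w(f)|\leq c\Lambda_w(\tau)$. Hence, for $w\geq0$,
\begin{equation}\label{eq:Lbound}
|\Lambda_w(f)|\leq C\|\gamma f\|_{L^\infty}\Lambda_w(\tau)\leq C\|\gamma f\|_{L^\infty}\big(\|w\|_{L^1}+|\langle\tau,Aw\rangle|\big).
\end{equation}
In the last step we used $A\tau=1$, $\cB_\mu w\geq0$ and $\|u\|_{L^1}\leq\|w\|_{L^1}$. Thus $\Lambda_w(f)=0$ whenever $\gamma f=0$.
\end{proof}

Finally, we record how $A$ acts on oscillating functions. Let $V(\xi):=2s|\xi|^{2s-2}\xi$ be the group velocity. For $\xi\neq0$ and all $\eta$,
\begin{equation}\label{eq:taylor}
\big||\xi+\eta|^{2s}-|\xi|^{2s}-V(\xi)\cdot\eta\big|\leq C|\xi|^{2s-2}|\eta|^2.
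\end{equation}
This is Taylor's theorem if $|\eta|\leq|\xi|/2$, and otherwise each term can be estimated separately. By Plancherel's theorem, for $a\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:symbol}
\big\|A(e^{i\xi\cdot x}a)-e^{i\xi\cdot x}\big(|\xi|^{2s}a-iV(\xi)\cdot\nabla a\big)\big\|\leq C|\xi|^{2s-2}\|\nabla^2a\|.
\end{equation}

\section{Proof of Theorem \ref{thm:1} for $s>\frac12$}\label{sec:large}

Fix $\eta\in\R^n$ and a unit vector $\omega\perp\eta$. We show that $\int_\Omega Qe^{i\eta\cdot x}dx=0$, which implies $Q=0$. All limits refer to $\mu\to\infty$ unless stated otherwise.

\emph{Step 1: Exact solutions.} Let $\chi\in C_c^\infty(\R^n)$ equal one near $\overline\Omega$, and put
\[
w_1:=\chi\,e^{(i\mu-1)\omega\cdot x+i\eta\cdot x},\qquad w_2:=\chi\,e^{-(i\mu-1)\omega\cdot x},\qquad z:=\mu^{2s}+2si\mu^{2s-1}.
\]
By \eqref{eq:symbol}, $\|(A-z)w_j\|_{L^2(\Omega)}=O(\mu^{2s-2})$. Since $\alpha<\frac12$, Proposition \ref{prop:bal}(b) gives $\|\cB_\mu w_j\|=O(\mu^{-1/2})$. Define on $\Omega$
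\[
e_j:=(A-z)w_j-i(\operatorname{Im}z)\cB_\mu w_j+q_j\cS_\mu w_j,\qquad u_j:=\cS_\mu w_j-(H_j-z)^{-1}e_j.
\]
As $s>\frac12$, we have $\operatorname{Im}z\to\infty$ and $\|e_j\|=o(\operatorname{Im}z)$. Hence
\begin{equation}\label{eq:uw}
\|u_j-w_j\|_{L^2(\Omega)}\to0.
\end{equation}
By \eqref{eq:Lambda}, $\langle u_j,(A+q_j-z)f\rangle=\Lambda_{w_j}(f)$ for all $f\in\cD$.

\emph{Step 2: Use of the spectral data.} For the moment, fix $\mu$. For $\zeta\in\mathbb C\setminus[-C_0,\infty)$, where $C_0:=\max_j\|q_j\|_{L^\infty}$, put
\[
R_j:=(H_j-\zeta)^{-1},\qquad u_j(\zeta):=u_j+(\zeta-z)R_ju_j,\qquad F(\zeta):=\langle Qu_1(\zeta),u_2(\zeta)\rangle.
\]
Then $u_j(z)=u_j$ and $\p_\zeta u_j(\zeta)=R_ju_j(\zeta)$. By the spectral theorem, $u_j(\zeta)\to0$ in $L^2$ as $\zeta\to-\infty$. Moreover,
\[
\langle u_j(\zeta),(A+q_j-\zeta)f\rangle=\Lambda_{w_j}(f)\qquad\mbox{for all }f\in\cD.
\]
Write $a_{j,k}:=\Lambda_{w_1}(\phi_{j,k})$ and $b_{j,k}:=\Lambda_{w_2}(\phi_{j,k})$. Inserting $f=\phi_{1,k}$ and $f=\phi_{2,k}$, we find the $L^2$ convergent expansions
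\begin{align*}
u_1(\zeta)&=\sum_k\frac{a_{1,k}\phi_{1,k}}{\lambda_{1,k}-\zeta},&u_1(\zeta)+R_2Qu_1(\zeta)&=\sum_k\frac{a_{2,k}\phi_{2,k}}{\lambda_{2,k}-\zeta},\\
u_2(\zeta)&=\sum_k\frac{b_{2,k}\phi_{2,k}}{\lambda_{2,k}-\zeta},&u_2(\zeta)-R_1Qu_2(\zeta)&=\sum_k\frac{b_{1,k}\phi_{1,k}}{\lambda_{1,k}-\zeta}.
\end{align*}
Consequently,
\[
F'(\zeta)=\langle R_2Qu_1(\zeta),u_2(\zeta)\rangle+\langle u_1(\zeta),R_1Qu_2(\zeta)\rangle=\sum_k\frac{a_{2,k}b_{2,k}}{(\lambda_{2,k}-\zeta)^2}-\sum_k\frac{a_{1,k}b_{1,k}}{(\lambda_{1,k}-\zeta)^2}.
\]
By \eqref{eq:data} and Proposition \ref{prop:green}, the terms with $k>N$ cancel. Since $F(\zeta)\to0$ as $\zeta\to-\infty$, we conclude that
\begin{equation}\label{eq:F}
\langle Qu_1,u_2\rangle=\sum_{k\leq N}\Big(\frac{a_{2,k}b_{2,k}}{\lambda_{2,k}-z}-\frac{a_{1,k}b_{1,k}}{\lambda_{1,k}-z}\Big).
\end{equation}

\emph{Step 3: The limit $\mu\to\infty$.} The function $\hat w_j$ is a fixed Schwartz function translated by $\pm\mu\omega$, and $|\xi|^s\hat\tau\in L^2$. Hence $\langle\tau,Aw_j\rangle=o(\mu^s)$. Choose $\chi_0\in C_c^\infty(\R^n)$, independent of $\mu$, with $\chi_0\geq|w_j|$. Applying \eqref{eq:Lbound} to $\chi_0$, $\chi_0+\operatorname{Re}w_j$ and $\chi_0+\operatorname{Im}w_j$ shows that $a_{j,k}$ and $b_{j,k}$ are $o(\mu^s)$ for each fixed $k$. Since $|z|\geq\mu^{2s}$, the right hand side of \eqref{eq:F} tends to zero. By \eqref{eq:uw}, the left hand side tends to $\int_\Omega Qe^{i\eta\cdot x}dx$. \qed

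\section{Wave packets and the case $s\leq\frac12$}\label{sec:small}

In this section we assume either the hypotheses of Theorem \ref{thm:1} with $s=\frac12$, or those of Theorem \ref{thm:2}. Let $U$ be the unitary operator on $L^2(\Omega)$ with $U\phi_{1,k}=\phi_{2,k}$ for all $k$.

If $s<\frac12$, we decrease $\beta$ so that $\beta<2$ and $\beta\neq1$, and we put $\beta':=\min\{\beta,1\}$. If $s=\frac12$, we put $\beta':=0$. All limits refer to a real parameter $\kappa\to\infty$. We set
\[
T:=\kappa^{1-2s},\qquad\sigma:=\kappa^{-\frac12+\eps}.
\]
Since $\beta>2-4s$ when $s<\frac12$, we can fix $\eps\in(0,\frac12)$ so small that
\begin{equation}\label{eq:scales}
\kappa\sigma^2\to\infty,\qquad T\sigma^{1+\beta'}\to0,\qquad\mbox{and, if }s<\tfrac12,\quad T\sigma^\beta\to0.
\end{equation}
Fix $0\leq a\in C_c^\infty(B_1)$ with $\|a\|=1$, and define the wave packets
\[
g_{p,\xi}(x):=\sigma^{-n/2}a\Big(\frac{x-p}\sigma\Big)e^{i\xi\cdot(x-p)}.
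\]
Their $L^1$ norms tend to zero, and so do their components along the first $N$ eigenfunctions. Hence \eqref{eq:data} implies, for packets supported in $\Omega$,
\begin{equation}\label{eq:intertwine}
\sup_{t\in\R}\|(e^{-itH_2}U-Ue^{-itH_1})g_{p,\xi}\|\to0.
\end{equation}
If $|\xi|/\kappa\to1$, the remainder in \eqref{eq:symbol} for $g_{p,\xi}$ is $O((\kappa\sigma^2T)^{-1})$.

\subsection{Boundary values of the potentials}

\begin{lem}\label{lem:bdry}
If $s<\frac12$, then $q_1=q_2$ on $\p\Omega$.
\end{lem}

\begin{proof}
Otherwise, after exchanging the indices if necessary, $Q\geq c>0$ in $\Omega\cap B(x_0,2r)$ for some $x_0\in\p\Omega$ and $r>0$. Let $x\in\Omega\cap B(x_0,r)$ and $d(x)^{2s}\leq t\leq1$. By Duhamel's formula,
\[
p_2(t,x,x)-p_1(t,x,x)=\int_0^t\int_\Omega p_1(t',x,x')Q(x')p_2(t-t',x',x)\,dx'dt'.
\]
For $x'\notin B(x_0,2r)$, the bound \eqref{eq:CKS} gives $p_0(t',x,x')\leq Cd(x)^s$. Comparing $p_j$ with $p_0$ and using the semigroup property, we obtain
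\[
p_2(t,x,x)-p_1(t,x,x)\geq c't\,p_0(t,x,x)-Cd(x)^{2s}\geq\big(c''t^{-\frac n{2s}}-C\big)d(x)^{2s}.
\]
By \eqref{eq:CKS} we also have $|\phi_{j,k}|\leq C_te^{t\lambda_{j,k}/4}d^s$ and $\sum_ke^{-t\lambda_{j,k}/2}<\infty$. We may therefore divide by $d(x)^{2s}$ and let $x\to x_0$ termwise in the eigenfunction expansions. This yields
\[
\sum_ke^{-t\lambda_{2,k}}\gamma\phi_{2,k}(x_0)^2-\sum_ke^{-t\lambda_{1,k}}\gamma\phi_{1,k}(x_0)^2\geq c''t^{-\frac n{2s}}-C.
\]
By \eqref{eq:data}, the left hand side stays bounded as $t\to0$. This is a contradiction.
\end{proof}

\subsection{Wave packets near the boundary}
The following is the central step. Its proof steers one packet across $\p\Omega$ with the same boundary layer for both potentials.

\begin{prop}\label{prop:fixed}
Let $c_0>0$. Suppose that $p\in\Omega$ and $\xi\in\R^n$ depend on $\kappa$ and satisfy
\[
d(p)=2\sigma,\qquad|\xi|/\kappa\to1,\qquad|\xi\cdot\nabla d(p)|\geq c_0|\xi|.
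\]
Then $\|Ug_{p,\xi}-g_{p,\xi}\|\to0$.
\end{prop}

\begin{proof}
Write $g:=g_{p,\xi}$, $\mu:=|\xi|$ and $V:=V(\xi)$, so that $|V|\approx T^{-1}$. Let $x_0\in\p\Omega$ be the point closest to $p$. Put $q_0:=0$ if $s=\frac12$, and $q_0:=q_1(x_0)=q_2(x_0)$ if $s<\frac12$. In both cases,
\begin{equation}\label{eq:freeze}
|q_j(x)-q_0|\leq C|x-x_0|^{\beta'}\quad\mbox{in }\Omega.
\end{equation}

\emph{Step 1: A packet crossing the boundary.} Consider
\[
w(t,x):=e^{-it(\mu^{2s}+q_0)}e^{i\xi\cdot(x-p)}\sigma^{-n/2}a\Big(\frac{x-p-tV}\sigma\Big),\qquad w^\flat:=(i\p_t-\mu^{2s}-q_0)w.
\]
By transversality there is a time $t_*$, positive or negative, with $|t_*|\leq C\sigma T$ and $\operatorname{supp}w(t_*)\subset\Omega_e$. We only consider times between $0$ and $t_*$. For a fixed large $R$ and $b:=\sigma^{-n/2}1_{B(x_0,R\sigma)}$, we then have
\begin{equation}\label{eq:wbounds}
|w|\leq Cb,\qquad|w^\flat|\leq\frac{Cb}{\sigma T},\qquad\|w^\flat-(A-\mu^{2s})w\|\leq\frac C{\kappa\sigma^2T}.
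\end{equation}
The last bound is \eqref{eq:symbol}.

\emph{Step 2: Estimates for the layer.} Let $L:=\cB_\mu b$. By positivity, $|\cB_\mu w|\leq CL$ and $|\cB_\mu w^\flat|\leq C(\sigma T)^{-1}L$. We claim that
\begin{equation}\label{eq:L}
N_\mu(L)\to0,\qquad N_\mu(|x-x_0|^{\beta'}L)\leq C\sigma^{\beta'}.
\end{equation}
Put $\delta:=(\sigma/\mu)^{1/2}$ and split $1_{\Omega_e}b=b'+b''$, where $b'$ is the part in $\{d<\delta\}$. Proposition \ref{prop:bal}(c) gives
\[
N_\mu(\cB_\mu b')^2\leq\|b'\|^2\leq C\frac\delta\sigma,\qquad N_\mu(\cB_\mu b'')^2\leq\|b\|_{L^1}\|b\|_{L^\infty}\int_{|x|\geq\mu\delta}K\,dx.
\]
Both expressions tend to zero, because $\mu\sigma\to\infty$ and $\|b\|_{L^1}\|b\|_{L^\infty}\leq C$.

Next, $K_\mu*b\leq\sigma^{-n/2}$ everywhere, and $K_\mu*b\leq C\sigma^{n/2}\mu^{-2s}|x-x_0|^{-n-2s}$ outside $B(x_0,2R\sigma)$. Since $2\beta'\leq n$, it follows that $|x-x_0|^{2\beta'}K_\mu*b\leq C\sigma^{2\beta'-n/2}$. The second estimate in \eqref{eq:L} now also follows from Proposition \ref{prop:bal}(c).

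\emph{Step 3: Comparison of the Fourier coefficients.} Let $u(t):=\cS_\mu w(t)$ and $c_{j,k}(t):=\langle u(t),\phi_{j,k}\rangle$. Then $u(0)=g$ and $|u(t_*)|\leq CL$. As $\cS_\mu$ is linear and bounded in $L^1$, it commutes with $\p_t$. Applying \eqref{eq:Lambda} with $f=\phi_{j,k}$, we find
\begin{equation}\label{eq:ode}
(i\p_t-\lambda_{j,k})c_{j,k}=\langle e_j,\phi_{j,k}\rangle-\Lambda_{w(t)}(\phi_{j,k}),
\end{equation}
where, on $\Omega$,
\[
e_j:=\big(w^\flat-(A-\mu^{2s})w\big)+\cB_\mu w^\flat-(q_j-q_0)u.
\]
By \eqref{eq:scales} and \eqref{eq:freeze}--\eqref{eq:L},
\[
|t_*|\sup_tN_\mu(e_j(t))\leq C\Big(\frac1{\kappa\sigma}+N_\mu(L)+T\sigma^{1+\beta'}\Big)\to0.
\]
For $k>N$, the last term in \eqref{eq:ode} does not depend on $j$, by \eqref{eq:data} and Proposition \ref{prop:green}. We subtract the two equations, integrate from $t_*$ to $0$, multiply by $e^{-\lambda_{1,k}/\mu^{2s}}$ and take the $\ell^2$ norm. By \eqref{eq:smoothing},
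\[
\Big(\sum_{k>N}e^{-2\lambda_{1,k}/\mu^{2s}}|c_{1,k}(0)-c_{2,k}(0)|^2\Big)^{\frac12}\leq CN_\mu(u(t_*))+C|t_*|\sum_{j=1}^2\sup_tN_\mu(e_j(t))\to0.
\]
The coefficients $c_{j,k}(0)$ with $k\leq N$ also tend to zero. Hence
\[
\|Ue^{-H_1/\mu^{2s}}g-e^{-H_2/\mu^{2s}}g\|\to0.
\]
Finally, $\|(H_j-\mu^{2s})g\|=o(\mu^{2s})$ by \eqref{eq:symbol}. The spectral theorem gives $\|e^{-H_j/\mu^{2s}}g-e^{-1}g\|\to0$, and the claim follows.
\end{proof}

We call an open segment $I=\{x_-+r\omega:0<r<l\}\subset\Omega$, $|\omega|=1$, a \emph{transversal chord} if its endpoints $x_-$ and $x_+$ lie on $\p\Omega$ and $\omega$ is not tangent to $\p\Omega$ at either of them. For each $\omega$, Sard's theorem shows that almost every line in direction $\omega$ meets $\Omega$ in a finite union of transversal chords. We write
\[
X_\omega Q(x):=\int_\R Q(x+r\omega)\,dr,\qquad x\in\omega^\perp,
\]
and recall that the Fourier transform of $X_\omega Q$ is $\hat Q|_{\omega^\perp}$.

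\subsection{Proof of Theorem \ref{thm:1} for $s=\frac12$}
Here $T=1$ and $V(\kappa\omega)=\omega$.

\emph{Step 1: Line integrals modulo $2\pi$.} Fix $\omega$. On almost every line in this direction, almost every point is a Lebesgue point of $q_1$ and $q_2$. Let $I$ be a transversal chord on such a line. Let $p(t)=p(0)+t\omega$, $0\leq t\leq t_+$, run through the part of $I$ on which $d\geq2\sigma$, and put
\[
w_j(t):=\exp\Big(-i\int_0^tq_j(p(t'))\,dt'\Big)g_{p(t),\kappa\omega}.
\]
By \eqref{eq:symbol} and dominated convergence,
\[
\int_0^{t_+}\|(i\p_t-H_j)w_j\|\,dt\leq\frac C{\kappa\sigma^2}+C\int_I\Big(\sigma^{-n}\int_{B(p,\sigma)}|q_j(x)-q_j(p)|^2dx\Big)^{\frac12}dp\to0.
\]
Thus $w_j(t_+)=e^{-it_+H_j}w_j(0)+o(1)$ in $L^2$. We apply Proposition \ref{prop:fixed} at both ends of the chord and use \eqref{eq:intertwine}. Since $w_1(0)=w_2(0)$, this gives
\[
w_1(t_+)=Uw_1(t_+)+o(1)=e^{-it_+H_2}Uw_1(0)+o(1)=w_2(t_+)+o(1).
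\]
Hence $\int_IQ\in2\pi\mathbb Z$. Therefore $G:=(2\pi)^{-1}X_\omega Q$ is integer valued almost everywhere.

\emph{Step 2: Removing the ambiguity.} Since
\[
\int_{S^{n-1}}\int_{\omega^\perp}|\eta||\hat Q(\eta)|^2d\eta\,d\omega=c\|Q\|^2,
\]
we have $G\in H^{1/2}(\omega^\perp)$ for almost every $\omega$. Integer valued functions in $H^{1/2}$ are constant \cite{BBM00}. In our situation this is seen from
\[
|\hat G(\eta)|\int_{\omega^\perp}\frac{|e^{ih\cdot\eta}-1|}{|h|^n}dh\leq\int_{\omega^\perp}\frac{\|G(\cdot+h)-G\|_{L^1}}{|h|^n}dh\leq\int_{\omega^\perp}\frac{\|G(\cdot+h)-G\|^2}{|h|^n}dh<\infty.
\]
The first integral diverges for $\eta\in\omega^\perp\setminus\{0\}$, so $\hat G=0$. Thus the continuous function $\hat Q$ vanishes on $\omega^\perp$ for almost every $\omega$, and $Q=0$. \qed

\subsection{Proof of Theorem \ref{thm:2}}
It suffices to show that $\int_IQ=0$ for every transversal chord $I$, since then $X_\omega Q=0$ almost everywhere for every $\omega$. We fix $I$ and keep the notation $x_\pm$, $\omega$, $l$.

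\emph{Step 1: Propagation in the interior.} Extend $q_j$ to a compactly supported function in $C^\beta(\R^n)$. Let $\tilde q_j$ be its mollification at scale $\sigma$ with an even kernel. Then
\[
\|q_j-\tilde q_j\|_{L^\infty}\leq C\sigma^\beta,\qquad\|\nabla\tilde q_j\|_{L^\infty}\leq C\sigma^{\beta'-1},\qquad\|\nabla^2\tilde q_j\|_{L^\infty}\leq C\sigma^{\beta-2}.
\]
By a \emph{$j$-trajectory} we mean a solution of
\[
\dot p=V(\xi),\qquad\dot\xi=-\nabla\tilde q_j(p),\qquad\dot S=\xi\cdot V(\xi)-|\xi|^{2s}-\tilde q_j(p).
\]
Its associated packet is $w(t):=e^{iS(t)}g_{p(t),\xi(t)}$.

We only use time intervals of length $O(T)$, and trajectories on which $\eta:=\xi-\kappa\omega$ is $O(D)$, where $D:=T\sigma^{\beta'-1}$. By the bound for $\nabla\tilde q_j$, the latter holds on the whole interval once it holds at one time. From \eqref{eq:scales} and $2\beta'\geq\beta$ we obtain
\begin{equation}\label{eq:D}
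\frac D\kappa=\frac{T\sigma^{1+\beta'}}{\kappa\sigma^2}\to0,\qquad\frac{D^2}{\kappa T}=\frac{T\sigma^{2\beta'}}{\kappa\sigma^2}\to0,\qquad\dot p=\frac{2s}T\big(\omega+O(D/\kappa)\big).
\end{equation}
Differentiating $w$ and using \eqref{eq:symbol}, we find
\[
(i\p_t-A-q_j)w=-\big(q_j(x)-\tilde q_j(p)-\nabla\tilde q_j(p)\cdot(x-p)\big)w+O_{L^2}\big((\kappa\sigma^2T)^{-1}\big).
\]
The first term is $O(\sigma^\beta)$ in $L^2$, so the right hand side is $o(T^{-1})$. As long as the packet stays in $\Omega$, Duhamel's formula gives
\begin{equation}\label{eq:prop}
\|e^{-i(t-t')H_j}w(t')-w(t)\|\to0.
\end{equation}

\emph{Step 2: Three trajectories.} Let $(p,\xi,S)$ be the $1$-trajectory with $\xi(0)=\kappa\omega$ and $S(0)=0$ which starts at the point of $I$ near $x_-$ where $d=2\sigma$. By \eqref{eq:D} and transversality, $d(p(t))$ is strictly increasing near $x_-$ and strictly decreasing near $x_+$. In between, $p(t)$ stays close to a compact part of $I$. Hence there is a first time $t_+>0$ with $d(p(t_+))=2\sigma$. It depends continuously on $\kappa$, and $t_+=\frac{lT}{2s}(1+o(1))$. Put $t_m:=t_+/2$.

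Let $(p^-,\xi^-,S^-)$ be the $2$-trajectory on $[0,t_m]$ which agrees with $(p,\xi,S)$ at time $0$. Let $(p^+,\xi^+,S^+)$ be the $2$-trajectory on $[t_m,t_+]$ which agrees with it at time $t_+$. For the same reason as before, both stay in $\Omega\cap\{d\geq2\sigma\}$. Denote the three packets by $w$, $w^-$ and $w^+$.

Proposition \ref{prop:fixed} applies to $w(0)$ and to $w(t_+)$. Together with \eqref{eq:intertwine} and \eqref{eq:prop}, it gives
\[
w^-(t_m)=e^{-it_mH_2}Uw(0)+o(1)=Uw(t_m)+o(1).
\]
Propagating backwards from $t_+$ gives $w^+(t_m)=Uw(t_m)+o(1)$ in the same way. Therefore
\begin{equation}\label{eq:overlap}
\int w^-(t_m)\overline{w^+(t_m)}\,dx\to1.
\end{equation}

\emph{Step 3: The phase.} For each trajectory put $\Sigma:=S-\kappa\omega\cdot p$. With all quantities evaluated at $t_m$, the integral in \eqref{eq:overlap} equals $e^{i\Theta}M$, where
\[
\Theta:=\Sigma^--\Sigma^+-\eta^+\cdot(p^--p^+),\qquad M:=\int e^{i\sigma(\eta^--\eta^+)\cdot x}a(x)\,a\Big(x+\frac{p^--p^+}\sigma\Big)dx.
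\]
Since $|M|\to1$, the strict Cauchy--Schwarz inequality forces $(p^--p^+)/\sigma\to0$. The Fourier transform of $a^2$ decays at infinity and has modulus one only at the origin, so also $\sigma(\eta^--\eta^+)\to0$. Hence $M\to1$ and $e^{i\Theta}\to1$. As $\Theta$ is a continuous function of $\kappa$, it remains bounded as $\kappa\to\infty$.

On the other hand, \eqref{eq:taylor} shows that along a $j$-trajectory
\[
\dot\Sigma=\eta\cdot V(\xi)-|\xi|^{2s}-\tilde q_j(p)=-\kappa^{2s}-\tilde q_j(p)+O\Big(\frac{D^2}{\kappa T}\Big).
\]
By \eqref{eq:D}, $|p^--p^+|\leq CD/\kappa$ at time $t_m$. Using $\Sigma^-(0)=\Sigma(0)$ and $\Sigma^+(t_+)=\Sigma(t_+)$, we obtain
\begin{align*}
\Theta&=\int_0^{t_m}\big(\tilde q_1(p)-\tilde q_2(p^-)\big)dt+\int_{t_m}^{t_+}\big(\tilde q_1(p)-\tilde q_2(p^+)\big)dt+O\Big(\frac{D^2}\kappa\Big)\\
&=\frac T{2s}\Big(\int_IQ+o(1)\Big).
\end{align*}
Here we used \eqref{eq:D} and the uniform continuity of $q_1$ and $q_2$. Since $T\to\infty$ while $\Theta$ is bounded, $\int_IQ=0$. \qed

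\section{Regularity estimates for the boundary layer}\label{sec:reg}

It remains to prove Proposition \ref{prop:bal}. We put $\vartheta:=2-2s-\alpha$, so that
\[
\max\{0,1-2s\}<\vartheta<1-s.
\]
Let $P$ be the Fourier multiplier with symbol $1/m$. By Lemma \ref{lem:dual}, its bilinear form is
\[
\cE(f,g)=\int fg\,dx+\frac12\iint J(x-x')(f(x)-f(x'))(g(x)-g(x'))\,dx\,dx'.
\]
This is an equivalent scalar product on the real space $H^{1-s}(\R^n)$. We first construct a barrier.

\begin{lem}\label{lem:barrier}
Let $h(x):=\min\{1,(|x|-1)_+\}^\vartheta$. There is $\delta\in(0,1)$ such that $Ph\geq1$ in $\{1<|x|<1+\delta\}$.
\end{lem}

\begin{proof}
At $x=(1+t)e_1$ with $0<t\leq\frac14$ we have
\[
Ph(x)=h(x)+\frac12\int\big(2h(x)-h(x+z)-h(x-z)\big)J(z)\,dz.
\]
The region $|z|\geq1$ contributes $O(1)$. In the remaining region substitute $z=tz'$. The functions $t^{-\vartheta}h(x+tz')$ converge to $(1+z_1')_+^\vartheta$ as $t\to0$, and their second differences at $z'=0$ are bounded by $C\min\{|z'|^2,|z'|^\vartheta\}$. By Lemma \ref{lem:dual} and dominated convergence,
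\[
t^\alpha Ph(x)\to c\,\big[(-\Delta)^{1-s}(x_1)_+^\vartheta\big](e_1),\qquad c>0.
\]
The limit is positive. Indeed, $(x_1)_+^{1-s}$ is annihilated by $(-\Delta)^{1-s}$ in $\{x_1>0\}$, and by concavity
\[
(x_1)_+^\vartheta\leq1+\frac\vartheta{1-s}\big((x_1)_+^{1-s}-1\big),
\]
with equality only for $x_1=1$. Hence $Ph(x)\to+\infty$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bal}]
All assertions are invariant under dilation. We may thus replace $\Omega$ by $\mu\Omega$ and $\mu$ by one, provided that the constant in (b) does not depend on the domain. For large $\mu$, the dilated domain has an interior tangent ball of radius one at every boundary point.

\emph{Step 1: The dual exterior problem.} Let $Y:=\{f\in H^{1-s}(\R^n):f=0\mbox{ a.e. in }\Omega\}$. For real $w$ there is a unique $v\in Y$ with
\[
\cE(v,f)=\int w_ef\,dx\qquad\mbox{for all }f\in Y.
\]
We define $\cB w:=1_\Omega\,(J*v)$ and extend this complex linearly. It suffices to treat the case $0\leq w\leq1$.

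Testing with $v_-$ and with $(v-1)_+$ gives $0\leq v\leq1$. In particular, $\cB$ preserves positivity. Now translate so that a given interior tangent ball is $B_1$. Since $\vartheta>\frac12-s$, we have $1-h\in H^{1-s}(\R^n)$. The function $f:=(v-\delta^{-\vartheta}h)_+$ belongs to $Y$ and vanishes outside the annulus of Lemma \ref{lem:barrier}. That lemma and a density argument give
\[
\cE(f,f)\leq\cE(v-\delta^{-\vartheta}h,f)\leq\int(w_e-1)f\,dx\leq0.
\]
Thus $v\leq\delta^{-\vartheta}h$. Varying the tangent ball, we obtain
\begin{equation}\label{eq:vbound}
0\leq v\leq C\min\{1,d\}^\vartheta.
\end{equation}
For $x\in\Omega$ and $x'\in\Omega_e$, both $d(x)$ and $d(x')$ are at most $|x-x'|$. Hence
\[
0\leq\cB w(x)\leq C\int_{|z|\geq d(x)}J(z)\min\{1,|z|\}^\vartheta dz.
\]
By Lemma \ref{lem:dual}, this proves the pointwise bounds in (b). Since $\alpha<1$, it also shows that $\cB w\in L^1(\Omega)$.

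\emph{Step 2: No mass is left on the boundary.} The distribution $Z:=Pv-w_e+\cB w$ vanishes in $\Omega_e$ by the equation for $v$, and in $\Omega$ by the definition of $\cB w$. We show that $Z=0$.

Let $f\in C_c^\infty(\R^n)$. Choose cut-offs $\chi_\eps$ which equal one on $\{d\leq\eps\}$, are supported in $\{d\leq2\eps\}$ and satisfy $|\nabla^i\chi_\eps|\leq C\eps^{-i}$ for $i\leq2$. Then
\[
Z(f)=Z(\chi_\eps f)=\int v\,P(\chi_\eps f)\,dx+\int(\cB w-w_e)\chi_\eps f\,dx.
\]
The last integral tends to zero as $\eps\to0$. Since $|P(\chi_\eps f)|\leq C\eps^{2s-2}$, the bound \eqref{eq:vbound} shows that the set $\{d\leq4\eps\}$ contributes $O(\eps^{1-\alpha})$ to the first integral. If $d(x)\geq4\eps$ and $d(x')\leq2\eps$, then $d(x)\leq2|x-x'|$. The remaining contribution is therefore at most
\[
C\,|\{d\leq2\eps\}|\int_{|z|\geq2\eps}J(z)\min\{1,|z|\}^\vartheta dz=O(\eps^{1-\alpha}).
\]
Hence $Z=0$, which means that
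\[
v=K*(w_e-\cB w).
\]
So $v$ is the vertical average of $w_e-\cB w$. As $v=0$ in $\Omega$, this proves (a). Integrating, and using $v\geq0$ and $\int K=1$, gives the $L^1$ bound in (b).

\emph{Step 3: Energy bounds.} Write $\ell:=\cB w$. By the inequality $2\rho(x)\rho(x')\leq\rho(x)^2+\rho(x')^2$ and by (a),
\[
N_1(\rho\ell)^2\leq\int_\Omega\rho^2\ell\,(K*\ell)\,dx=\int_\Omega\rho^2\ell\,(K*w_e)\,dx\leq\|w_e\|_{L^1}\sup_\Omega\big(\rho^2\,K*w_e\big).
\]
In particular, $N_1(\ell)$ is finite. Taking $\rho=1$ and applying the Cauchy--Schwarz inequality for the positive definite kernel $K$, we get $N_1(\ell)^2\leq N_1(\ell)N_1(w_e)\leq N_1(\ell)\|w_e\|$. This proves (c).
\end{proof}

\end{document}
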